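\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\VV{{\mathcal V}}
\newcommand\LL{{\mathcal L}}
\newcommand\PP{{\mathcal P}}
\newcommand\TT{{\mathcal T}}
\newcommand\EE{{\mathcal E}}
\newcommand\KK{{\mathcal K}}
\newcommand\MM{{\mathcal M}}
\newcommand\eps{\varepsilon}
\newcommand\sign{\operatorname{sign}}
\newcommand\mass[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand\pf[1]{\smallskip\noindent{\sl Proof of #1. }}
\newcommand\step[1]{\smallskip\noindent{\sl Step #1. }}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title[Failure of confinement for runs and tumbles]{On the failure of confinement for a nonlinear runs and tumbles equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the runs and tumbles equation coupled to an elliptic equation for a self-produced chemoattractant, in dimension $d\ge2$. This attractive system is expected to confine the population. We prove that it need not do so. When the attractant has short range, an open set of radial data produces a ring whose radius grows like $\sqrt t$, and the density tends to zero uniformly. In dimensions two and three this holds for every value of the chemotactic sensitivity, and a strong sensitivity makes the population spread faster than it would without chemotaxis. We also construct stationary rings of arbitrarily large radius. The proofs combine Harris's theorem, Harnack inequalities and a Volterra equation for the radius.
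\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{The nonlinear ``runs and tumbles'' equation}

Following Stroock \cite{Stroock} and Alt \cite{Alt}, swimming bacteria are described by a density $f(t,x,v)\ge0$, with $x\in\R^d$ and $v\in\VV$, which obeys
\begin{equation}\label{eq:RT}
\partial_tf=\LL f:=-v\cdot\nabla_xf+\langle Kf\rangle-Kf .
\end{equation}
Here $\VV$ is the unit ball, $dv$ is the uniform probability on $\VV$, and $\langle g\rangle:=\int_\VV g\,dv$. The total mass $\mass f:=\int\langle f\rangle\,dx$ is conserved and is taken equal to $1$. The cells tumble less often when they climb the gradient of an attractant $S$,
\begin{equation}\label{eq:K}
K=1-\chi\sign(v\cdot\nabla_xS),\qquad\chi\in(0,1),
\end{equation}
and they produce this attractant themselves,
\begin{equation}\label{eq:S}
-\Delta S+\mu^2S=\mu^2\varrho,\qquad\varrho:=\langle f\rangle .
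\end{equation}
The number $\mu>0$ is the ratio of the run length to the range of the attractant. A model with velocities in $B(0,V_0)$ and $-\Delta S+\alpha S=\varrho$ reduces to this one with $\mu=V_0\sqrt\alpha$. Another usual choice of tumbling rate is
\begin{equation}\label{eq:Kt}
K=1-\chi\sign(\partial_tS+v\cdot\nabla_xS),
\end{equation}
which has the same stationary solutions as \eqref{eq:K}.

Mischler and Weng \cite{MW}, who start from \eqref{eq:Kt}, raise the problem of proving the expected confinement for the coupled system. They establish confinement and exponential relaxation in every dimension when $S$ is a given radially decreasing function, extending the one-dimensional result of Calvez, Raoul and Schmeiser \cite{CRS}. The linear theory has since been developed in \cite{EY,EY2,BEZ}, and \cite{EY} also treats weakly nonlinear perturbations of a given attractant. For the true coupling in dimension one, Calvez \cite{Calvez} constructed stationary clusters and travelling waves. Calvez and Hoffmann \cite{CH} proved the local stability of clusters in the diffusion limit. Calvez, Favre and Hoffmann \cite{CFH} obtained, for a kinetic model, nonlinear stability without degradation and linear stability with it. All these results support confinement, but none of them decides what the coupled kinetic system does far from a cluster.

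We show that in dimension $d\ge2$ confinement is false in general: the attraction itself can carry the whole population to infinity.

\subsection{Expanding and stationary rings}

We write $r=|x|$, $u=v\cdot x/r$, and $v_\perp$ for the tangential part of $v$. Under $dv$ the variable $u$ has the density $\omega(u)=\omega_0(1-u^2)^{(d-1)/2}$. Set $K_\pm:=1\pm\chi$, $\kappa(u):=1+\chi\sign u$, and
$$
\phi_\gamma(u):=\frac{\kappa(u)}{\kappa(u)-\gamma u},\qquad
\theta(\gamma):=\int_{-1}^1\phi_\gamma\,\omega\,du,\qquad0\le\gamma<K_+ .
$$
The function $\theta$ is strictly convex, with $\theta(0)=1$ and $\theta'(0)<0$. We assume that
\begin{equation}\tag{H}\label{H}
\theta(\lambda)=1\quad\text{for some }\lambda\in(0,K_+).
\end{equation}
This is equivalent to
$$
\int_0^1\Bigl(\frac u{1-u}-\frac{K_+u}{K_-+K_+u}\Bigr)\omega\,du>0 .
$$
Hence \eqref{H} holds in every dimension when $\chi$ is small. It holds \emph{for every $\chi\in(0,1)$ when $d=2$ or $3$}, because then $\int_0^1(1-u)^{-1}\omega\ge2\int_0^1\omega$.

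A function is \emph{radial} if it is invariant under $(x,v)\mapsto(Ox,Ov)$ for all $O\in O(d)$. A solution is a nonnegative distributional solution in $C(\R_+;L^1)$, where $\sign0$ may be any measurable selection in $[-1,1]$. If $S$ is radial, increasing for $r<R$ and decreasing for $r>R$, then \eqref{eq:K} becomes
\begin{equation}\label{eq:KR}
K=1+\chi\sign(u)\sign(r-R).
\end{equation}
For large fixed $R$, the linear equation \eqref{eq:RT}-\eqref{eq:KR} has a radial stationary probability density $F_R$, which is bounded and decays exponentially (Lemma~\ref{lem:Harris}). We denote by $G(z,u)$ its flat counterpart (Lemma~\ref{lem:flat}), and we put
$$
\sigma:=\frac{d-1}{(d+1)(1-\chi)} .
$$

\begin{theo}\label{th:main}
Let $d\ge2$, assume \eqref{H}, and let $\eta\in(0,\sigma)$. If $\mu$ is large enough, and then $R_0$ is large enough, there is $\delta>0$ with the following property. For every radial $f_0$ of unit mass such that $|f_0-F_{R_0}|\le\delta F_{R_0}$, the system \eqref{eq:RT}-\eqref{eq:K}-\eqref{eq:S} has a unique global radial solution with initial datum $f_0$. The concentration $S(t,\cdot)$ increases up to a radius $R(t)$ and decreases beyond it, and
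\begin{equation}\label{eq:radius}
R(t)^2\ge R_0^2+(\sigma-\eta)t\quad\forall\,t\ge0,\qquad
\limsup_{t\to\infty}\frac{R(t)^2}t\le\sigma+\eta .
\end{equation}
Moreover, for constants $C,\gamma_0>0$ depending only on $d$ and $\chi$,
\begin{equation}\label{eq:profile}
\iint\Bigl|f(t)-\frac{G(r-R(t),u)}{|\mathbb S^{d-1}|R(t)^{d-1}}\Bigr|e^{\gamma_0|r-R(t)|}\,dxdv\le\frac C{R(t)},\qquad
\|\varrho(t)\|_{L^\infty}\le\frac C{R(t)^{d-1}} .
\end{equation}
\end{theo}

Thus no part of the mass stays in a ball of fixed radius, even if that ball is allowed to move. The second moment is equivalent to $R(t)^2$, whereas for $\chi=0$ it is equivalent to $2dt/(d+2)$. Consequently, if $d=2$ and $\chi>2/3$, or if $d=3$ and $\chi>7/12$, a short-range attraction can spread the population \emph{faster} than no attraction at all.

Our second result applies to both tumbling rates.

\begin{theo}\label{th:stat}
Let $d\ge2$ and assume \eqref{H}. There are $0<\mu_1<\mu_2$ such that, for every large enough $R$, there is $\mu\in(\mu_1,\mu_2)$ for which $F_R$ is a stationary solution of both \eqref{eq:RT}-\eqref{eq:K}-\eqref{eq:S} and \eqref{eq:RT}-\eqref{eq:Kt}-\eqref{eq:S}.
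\end{theo}

For either rate, therefore, there is no bound $\limsup_{t\to\infty}\inf_y\int|x-y|\varrho\,dx\le C$ with $C$ independent of the solution and locally bounded in $\mu$. Stationary rings are known for Keller--Segel models with degenerate diffusion \cite{CKW}. We do not know of an earlier construction of rings, or of dispersing solutions, for the kinetic system.

\smallskip
The mechanism can be described heuristically as follows. The flat density has a cusp at its top, formed by the cells whose normal velocity $u$ is small. On a sphere, these grazing cells drift outwards, since $\dot u=|v_\perp|^2/r$ along a run. When $\mu$ is large, the maximum of $S$ sits on the cusp and is carried with it, and the other cells follow the maximum. The same curvature term is responsible for the geometric correction to kinetic boundary layers found by Wu and Guo \cite{WG}.

As in \cite{Calvez,CH}, we prescribe the position of the maximum of $S$, solve a linear equation, and then impose consistency. Two difficulties are specific to our problem. The sign function reacts to $\nabla S$ even where the density is exponentially small, so the monotonicity of $S$ has to be proved in the whole space and for all times. In addition, the force on the ring is only of order $1/R$, and it has to be computed in spite of the discontinuities of $K$.

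We stress the limits of the results. Theorem~\ref{th:main} concerns the rate \eqref{eq:K}, and we do not prove it for \eqref{eq:Kt}. The threshold on $\mu$ is not explicit, so nothing is claimed for the particular value of $\mu$ fixed by the normalization of \cite{MW}. We do not study non-radial perturbations. Confinement of arbitrary data for small $\mu$ remains open.

\smallskip
Section~\ref{sec:flat} constructs the flat profile. Section~\ref{sec:lin} compares it with the solution of the linear equation around a slowly moving sphere. Section~\ref{sec:shape} determines the sign of $\partial_rS$. Section~\ref{sec:motion} derives the equation for the radius and proves both theorems.

\smallskip
Throughout, we fix
$$
0<\gamma_1<\min(\lambda,K_-/4),\qquad\gamma_0:=\gamma_1/4,\qquad\lambda<\lambda_1<K_+ .
$$
Unless indicated otherwise, $C,c>0$ depend only on $d$, $\chi$ and these exponents, and $a\asymp b$ means $cb\le a\le Cb$. We write $S=W_\mu*\varrho$. The kernel $W_\mu$ is a strictly radially decreasing probability density, and its one-dimensional marginal is $\bar W_\mu(z)=\frac\mu2e^{-\mu|z|}$.

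\section{The flat profile}\label{sec:flat}

When the sphere is replaced by the plane $z=0$, the stationary equation reads $u\,\partial_zG+(1+\chi\sign(uz))G=J$, where $J$ is the density of tumbles. Along characteristics this becomes
\begin{equation}\label{eq:G}
G(z,u)=\int_0^\infty e^{-\tau-\chi\Lambda_0}J(z-u\tau)\,d\tau,\qquad
\Lambda_0:=\sign(u)\int_0^\tau\sign(z-us)\,ds .
\end{equation}
Existence and monotonicity for this problem go back to \cite{CRS} and \cite{Calvez}. We give a short proof of the precise statement that we need. The single change of sign used in Step 1 is an idea of Calvez, whose continuation argument we replace by a projection.

\begin{lem}\label{lem:flat}
There is an even function $J>0$, nonincreasing on $\R_+$, with $e^{\gamma_1|z|}J\in L^\infty$ and $e^{\gamma_1|z|}J'\in L^2$, such that the function \eqref{eq:G} satisfies
$$
J=\int(1+\chi\sign(uz))\,G\,\omega\,du .
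$$
Furthermore, $\bar\varrho:=\int G\,\omega\,du$ is an even and continuous probability density which is nonincreasing on $\R_+$.
\end{lem}

\pf{Lemma~\ref{lem:flat}}
\step1 Let $J$ be even, bounded, integrable and nonincreasing on $\R_+$, and define $G$ by \eqref{eq:G}. For $z,u>0$, put $a:=K_-G(z,-u)$, $b:=K_+G(z,u)$ and $\TT J:=\int_0^1(a+b)\,\omega\,du$. Then
$$
u\,\partial_za=K_-(a-J),\qquad u\,\partial_zb=K_+(J-b),\qquad b(0,u)=\tfrac{K_+}{K_-}\,a(0,u).
$$
In terms of the nonnegative measure $n:=-dJ$ on $(0,\infty)$, we have
\begin{align*}
J-a&=\int_z^\infty e^{-K_-(y-z)/u}\,n(dy)\ge0,\\
e^{K_+z/u}(b-J)&=\tfrac{K_+}{K_-}\,a(0,u)-J(0)+\int_0^ze^{K_+y/u}\,n(dy).
\end{align*}
These formulas give
\begin{equation}\label{eq:dab}
|\partial_za|+|\partial_zb|\le\frac Cu\Bigl(J(0)e^{-K_-z/u}+\int e^{-K_-|z-y|/u}\,n(dy)\Bigr),
\end{equation}
so $\TT J$ is absolutely continuous. They also show that $e^{K_+z/u}(b-J)$ is nonincreasing in $u$. Hence, for fixed $z$, the function $b-J$ changes sign at most once in $u$, and it does so from positive to negative.

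At a point where $\TT J\ge J$, the inequality $a\le J$ gives $\int_0^1(b-J)\,\omega\,du\ge0$. By the single change of sign, $\int_0^1(b-J)\,u^{-1}\omega\,du\ge0$. Since
$$
-(\TT J)'=\int_0^1\bigl[K_+(b-J)+K_-(J-a)\bigr]u^{-1}\omega\,du,
$$
we obtain
\begin{equation}\label{eq:cross}
(\TT J)'\le0\quad\text{a.e. on }\{\TT J\ge J\}.
\end{equation}

\step2 The operator $\TT$ is the Markov operator which gives the distance to the origin at the next tumble. A run started at $y>0$ either stays in $\R_+$, or crosses the origin and ends at a distance at most $|u|\xi/K_+$, where $\xi$ is a standard exponential variable. Therefore
$$
\int_0^\infty e^{\gamma_1z}\,\TT J\le\theta(\gamma_1)\int_0^\infty e^{\gamma_1z}J+C\int_0^\infty J,\qquad\theta(\gamma_1)<1 .
$$
The Cauchy--Schwarz inequality in \eqref{eq:G} gives $\|\TT J\|_\infty\le C\|J\|_2$.

For $0\le h\in L^1(\R_+)$, let $\Pi h$ be the derivative of the least concave majorant of $z\mapsto\int_0^zh$. The map $\Pi$ is continuous in $L^1$ and preserves mass. It increases neither the supremum nor the exponential moment. For large $B$ and $B'$, it follows that $\Pi\TT$ maps into itself the set of nonincreasing probability densities on $\R_+$ with $J\le B$ and $\int e^{\gamma_1z}J\le B'$. This set is convex and compact in $L^1$, so Schauder's theorem gives $J=\Pi\TT J$.

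Suppose that the majorant lies strictly above the primitive of $\TT J$ on a maximal interval $(z_1,z_2)$. This interval is bounded, since the mass is finite, and $J$ is constant on it. The function $w:=\TT J-J$ satisfies $\int_{z_1}^zw<0$ for $z_1<z<z_2$, and $\int_{z_1}^{z_2}w=0$. In particular $w$ is negative at points arbitrarily close to $z_1$. By \eqref{eq:cross}, $w_+$ is nonincreasing on the interval, so $w_+=0$. This is a contradiction, and thus $J=\TT J$.

\step3 We have $J>0$ because $b>0$. The bound on $J$ follows from monotonicity and the exponential moment. The bound on $J'$ follows from \eqref{eq:dab}, since the $L^2$ norm of $u^{-1}e^{-K_-|z|/u+\gamma_1|z|}$ is at most $Cu^{-1/2}$. Finally,
$$
u\,\partial_z(b-a)+K_+(b-a)=2(J-a)\ge0
$$
shows that $b\ge a$, whence $u\,\partial_z(a/K_-+b/K_+)=a-b\le0$. So $\bar\varrho$ is continuous and nonincreasing, and it only remains to normalize. \qed

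\medskip
We record two consequences. The function $G(0,u)$ is bounded and tends to $J(0)/K_-$ as $u\to0$. The function $\bar S:=\bar W_\mu*\bar\varrho$ is even and of class $C^2$, and
\begin{equation}\label{eq:Sbar}
\bar S'<0\ \text{ on }(0,\infty),\qquad\bar S''(0)=\mu^2\bigl(\bar S(0)-\bar\varrho(0)\bigr)<0 .
\end{equation}

\section{The linear equation around a slowly moving sphere}\label{sec:lin}

Put $A:=100\,\sigma$. A measurable function $R:\R\to[R_0/2,\infty)$ is called \emph{admissible} if $R(t)=R_0$ for $t<0$ and
\begin{equation}\label{eq:adm}
|R(t)^2-R(s)^2|\le A(1+|t-s|)\qquad\forall\,s,t\in\R .
\end{equation}
We study \eqref{eq:RT} with the rate \eqref{eq:KR} and $R=R(t)$. At time $t$ we use the notation
$$
\eps:=1/R(t),\qquad N:=|\mathbb S^{d-1}|R(t)^{d-1},\qquad z:=r-R(t),\qquad m_t:=e^{\gamma_0|z|},
$$
and $L^1(m_t)$ has the norm $\|m_tg\|_{L^1}$. The radius $R_0$ is always large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $R_0\to\infty$, uniformly in $t$ and in the admissible curve, all other parameters being fixed. By \eqref{eq:adm},
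$$
|R(t)-R(s)|\le A\eps(1+|t-s|),\qquad R(t)/R(s)\le C(1+|t-s|).
$$

\subsection{Weighted $L^1$ estimates}

Our weights are built from the normal modes of the flat problem. They play the role of the weight introduced in \cite{MW}, and we combine them with Harris's theorem as in \cite{EY}. Freeze the radius at $R(t)$ and set
$$
\Phi_\gamma:=e^{\gamma|z|}\phi_\gamma(u\sign z),\qquad0<\gamma<K_+ .
$$
The function $\phi_\gamma$ is positive, increasing and Lipschitz, and $(\kappa-\gamma u)\phi_\gamma=\kappa$. For $|z|\ge1$, and at every time $s$ such that $|R(s)-R(t)|<1$, the dual operator $\LL^*\varphi=v\cdot\nabla_x\varphi+K(\langle\varphi\rangle-\varphi)$ therefore satisfies
\begin{equation}\label{eq:LPhi}
\LL^*\Phi_\gamma=e^{\gamma|z|}\Bigl((\theta(\gamma)-1)K+\sign(z)\frac{|v_\perp|^2}r\,\phi_\gamma'(u\sign z)\Bigr).
\end{equation}
The last term is negative inside the sphere and is $O(1/r)$ everywhere. At such points and times,
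\begin{equation}\label{eq:drift}
\LL^*\Phi_{\gamma_0}\le-c\,\Phi_{\gamma_0},\qquad
\LL^*\Phi_\gamma\ge c_\gamma\Phi_\gamma\quad\text{if }\gamma>\lambda\text{ and }r\ge C_\gamma .
\end{equation}

\begin{lem}\label{lem:Harris}
Every radial solution $g$ of the linear equation with zero mass satisfies
\begin{equation}\label{eq:gap}
\|g(t)\|_{L^1(m_t)}\le Ce^{-c(t-s)}\|g(s)\|_{L^1(m_s)},\qquad s\le t .
\end{equation}
For the constant curve there is a unique radial stationary probability density $F_{R_0}$ in $L^1(m_0)$. For any admissible curve, the solution $f$ which equals $F_{R_0}$ for $t\le0$ and its tumbling density $I:=\langle Kf\rangle$ satisfy
\begin{equation}\label{eq:Linfty}
\|f(t)\|_{L^1(m_t)}\le C,\qquad I(t,x)\le C/N(t).
\end{equation}
\end{lem}

\pf{Lemma~\ref{lem:Harris}}
\step1 Let $P$ be the transition kernel from time $s$ to time $s+T$, followed by averaging over $O(d)$. Cut $\Phi_{\gamma_0}$ off near the sphere and use \eqref{eq:drift}. If $R_0$ is large in terms of $T$, we obtain
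$$
Pm_{s+T}\le Ce^{-cT}m_s+C_1,
$$
with constants independent of $T$. Fix $T$ so large that $Ce^{-cT}\le1/2$ and that $m_s\le5C_1$ implies $|z|\le T-3$.

Consider the paths from $(x_0,v_0)$ which have exactly two tumbles, one in the first half unit of time and one in the last. They alone give a density at least $c\,{\bf 1}_{B(x_0,T-2)}(x)$ at time $s+T$. After averaging over rotations, $P$ is bounded below on $\{m_s\le5C_1\}$ by $cN(s)^{-1}{\bf 1}_{|r-R(s)|\le1}\,dxdv$, a measure of mass at least $c$.

Under these drift and minorization conditions, Harris's theorem in the form of \cite{HM} states that $P$ is a strict contraction on measures of zero mass, for the total variation norm with weight $1+\beta m$ and some $\beta>0$. The proof there is a one-step estimate, so the weights at the two ends may differ. This gives \eqref{eq:gap} and the existence and uniqueness of $F_{R_0}$. The drift inequality gives the first bound in \eqref{eq:Linfty}.

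\step2 Integration along characteristics gives
\begin{equation}\label{eq:run}
f(t,x,v)=\PP I:=\int_0^\infty e^{-\tau-\chi\Lambda}\,I(t-\tau,x-v\tau)\,d\tau,
\end{equation}
where
$$
\Lambda:=\int_0^\tau\sign\bigl((x-vs)\cdot v\bigr)\sign\bigl(|x-vs|-R(t-s)\bigr)\,ds .
$$
We use the representatives of $f$ and $I$ that are given by this formula. If $B_\tau$ denotes the uniform probability density on $B(0,\tau)$, then $w=I$ satisfies
\begin{equation}\label{eq:sub}
w(t)\le C\int_0^\infty e^{-c\tau}B_\tau*w(t-\tau)\,d\tau .
\end{equation}
The convolution $B_{\tau_1}*\dots*B_{\tau_{d+1}}$ is bounded by $C\tau^{-d}$ and supported in $B(0,\tau)$, where $\tau=\sum\tau_i$. Iterating \eqref{eq:sub} $d+1$ times thus yields
\begin{equation}\label{eq:iter}
w(t,x)\le C\int_0^\infty e^{-c\tau}\int_{B(x,\tau)}w(t-\tau,y)\,dy\,d\tau .
\end{equation}
At time $s$, every unit ball has mass at most $C/N(s)$. This follows from radial symmetry if the centre of the ball has modulus at least $R(s)/2$, and from the weighted bound otherwise. Hence \eqref{eq:iter} gives $I\le C/N$. \qed

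\subsection{Comparison with the flat profile}

From now on $f$ is the solution of Lemma~\ref{lem:Harris}. Radial functions are evaluated at $x=re_1$, with $v=(u,v_\perp)$, and are regarded as functions of $r$ or of $z$.

\begin{prop}\label{prop:near}
At every time,
\begin{gather}
\|f-G(z,u)/N\|_{L^1(m_t)}\le C\eps,\label{eq:n1}\\
\|NI-J\|_{L^2(|z|\le R/4)}\le C\eps,\label{eq:n2}\\
|NI-J|+|N\varrho-\bar\varrho|\le C\sqrt\eps\quad\text{for }|z|\le R/8 .\label{eq:n3}
\end{gather}
\end{prop}

\pf{Proposition~\ref{prop:near}}
\step{1. Geometry of a run} Let $|z|+\tau\le\sqrt R$ and $0\le s\le\tau$. Since $|x-vs|^2=(R+z-us)^2+|v_\perp|^2s^2$, we have
$$
|x-vs|-R(t-s)=z-us+\Delta(s),\qquad|\Delta(s)|\le C\eps(1+s)^2 .
$$
More precisely,
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Delta(s)=\Delta_0(s)+O\bigl(\eps^2(1+|z|+s)^4\bigr),\\
\Delta_0(s):=\tfrac\eps2\bigl(|v_\perp|^2s^2+R(t)^2-R(t-s)^2\bigr).
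\end{gathered}
\end{equation}
Introduce
$$
\Lambda_1:=\sign(u)\int_0^\tau\sign(z-us+\Delta(s))\,ds .
$$
Since $(x-vs)\cdot v=ru-|v|^2s$, we have $\Lambda=\Lambda_1$ unless $0\le u\le2\eps\tau$. The integrands of $\Lambda_1$ and $\Lambda_0$ differ only where $|z-us|\le|\Delta(s)|$. Consequently
\begin{equation}\label{eq:L10}
\|\Lambda_1-\Lambda_0\|_{L^1(dz)}\le C\eps(1+\tau)^3,\qquad
|\Lambda_1-\Lambda_0|\le\min\bigl(2\tau,\,C\eps(1+\tau)^2/|u|\bigr).
\end{equation}
In particular, the $L^2(dz)$ norm of $\Lambda_1-\Lambda_0$ is at most $C\eps(1+\tau)^3|u|^{-1/2}$, and its supremum is at most $C\sqrt\eps\,(1+\tau)^2|u|^{-1/2}$.

\step{2. An approximate solution} Put $I^\sharp:=J(z)/N$, $f^\sharp:=\PP I^\sharp$ and $\EE:=\langle|Nf^\sharp-G|\rangle$. We claim that
\begin{equation}\label{eq:E}
\|e^{2\gamma_0|z|}\EE\|_{L^2(-R,\infty)}\le C\eps,\qquad\EE\le C\sqrt\eps .
\end{equation}
The integrands defining $Nf^\sharp$ and $G$ are both bounded by $Ce^{-\gamma_1(|z|+\tau)}$, so the region $|z|+\tau>\sqrt R$ is negligible. Elsewhere, with $y=z-u\tau$, their difference is at most
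$$
Ce^{-K_-\tau}\Bigl(|J(y+\Delta(\tau))-J(y)|+\bigl(\eps+{\bf 1}_{0\le u\le2\eps\tau}+|\Lambda_1-\Lambda_0|\bigr)J(y)\Bigr).
$$
We bound the first term by the integral of $|J'|$ over the interval of centre $y$ and radius $C\eps(1+\tau)^2$. Then \eqref{eq:E} follows from Minkowski's inequality, Step 1 and Lemma~\ref{lem:flat}.

\step{3. The $L^1$ bound} We have $\partial_tf^\sharp-\LL f^\sharp=e$, where $e:=I^\sharp-\langle Kf^\sharp\rangle$ satisfies $|e|\le K_+\EE/N$. By \eqref{eq:E},
$$
\|e\|_{L^1(m_t)}+\|f^\sharp-G/N\|_{L^1(m_t)}\le C\eps,\qquad\mass{f^\sharp}=1+O(\eps).
$$
The function $f^\sharp-\mass{f^\sharp}f$ has zero mass, is bounded in $L^1(m_t)$, and solves the equation with source $e-\mass ef$. Duhamel's formula from $-\infty$ and \eqref{eq:gap} bound its norm by $C\int_{-\infty}^te^{-c(t-s)}\eps(s)\,ds\le C\eps(t)$. This proves \eqref{eq:n1}, and also $\|I-I^\sharp\|_{L^1}\le C\eps$.

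\step{4. Gain of integrability} From $f-f^\sharp=\PP(I-I^\sharp)$ we get
$$
\langle|f-f^\sharp|\rangle\le\int_0^\infty e^{-K_-\tau}B_\tau*|I-I^\sharp|(t-\tau)\,d\tau .
$$
By \eqref{eq:Linfty}, the times $\tau>\sqrt R$ are negligible. For radial $g\ge0$ and $\tau\le r/2$, we have $B_\tau*g(r)\le C\tau^{-1}\int_{r-\tau}^{r+\tau}g$. This one-dimensional kernel has $L^2$ norm $C\tau^{-1/2}$, which is integrable at $\tau=0$. Young's inequality from $L^1$ to $L^2$, together with \eqref{eq:E}, gives \eqref{eq:n2}. Young's inequality from $L^2$ to $L^\infty$ then gives \eqref{eq:n3}. \qed

\section{The shape of the chemical concentration}\label{sec:shape}

Proposition~\ref{prop:near} carries no information on the sign of $\partial_rS$ far from the sphere. To obtain it we need estimates relative to the local size of the density.

\subsection{Harnack inequalities}

\begin{lem}\label{lem:time}
There is $\nu=o(1)$ such that
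\begin{gather*}
e^{-\nu}f(t)\le f(t+h)\le e^\nu f(t)\quad\text{for }|h|\le1,\ |z|\ge1,\\
I(s,x)\le e^{\nu(1+|t-s|)}I(t,x)\quad\text{for all }s,t,x .
\end{gather*}
\end{lem}

\pf{Lemma~\ref{lem:time}}
Consider first the layer $1\le|z|\le3$, and fix $T\ge1$. In formula \eqref{eq:run} for $N(t)f(t+h)$ and for $N(t)f(t)$, the times $\tau>T$ contribute $O(e^{-cT})$. For $\tau\le T$, both sources equal $J(z-u\tau)+o(1)$, by \eqref{eq:n3}. The two exponents differ only through the times $s\le T$ at which $|z-us|\le C\eps(1+T)^2$. There are no such times unless $|u|\ge1/(2T)$, so their measure is $o(1)$, uniformly in $v$. Since $Nf\ge c$ in the layer and $T$ is arbitrary, the first estimate holds in the layer with some $\nu=o(1)$.

The rates at times $t$ and $t+h$ coincide on $\{|z|>1\}$. By Kato's inequality, $w:=(f(t+h)-e^\nu f(t))_+$ is a subsolution there. It vanishes in the layer, and it vanishes everywhere for $t<-1$. On each unit time interval, test it against a fixed cut-off which varies only inside the layer. This shows that $\iint_{|z|>1}w$ does not increase, so $w=0$. The lower bound is proved in the same way.

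For $|h|\le1$, the corresponding bounds for $I$ follow when $|z|\ge1$, and they follow from \eqref{eq:n3} when $|z|\le1$. Iteration gives the second estimate. \qed

\begin{lem}\label{lem:space}
If $r$ lies between $R(t)$ and $r'$, and $\ell:=|r-r'|$, then
\begin{equation}\label{eq:Harnack}
c\,e^{-\lambda_1\ell}\le\frac{I(t,r')}{I(t,r)}\le Ce^{-\gamma_0\ell/2}.
\end{equation}
Moreover, for all $t,x,v,\tau$,
\begin{equation}\label{eq:dom}
e^{-\tau-\chi\Lambda}I(t-\tau,x-v\tau)\le Ce^{-c\tau}I(t,x).
\end{equation}
\end{lem}

\pf{Lemma~\ref{lem:space}}
Fix $t$ and put $a(r):=\int_{B(re_1,1)}I(t,y)\,dy$ and $b(r):=(1+r)^{d-1}a(r)$.

\step1 Keeping only $\tau\in[L,L+1]$ in \eqref{eq:run} and using Lemma~\ref{lem:time}, we get $I(t,x)\ge c_L\int_{B(x,L)}I(t,y)\,dy$. Hence $I(t,r)\ge c\,a(r)$, and the values of $a$ at points a bounded distance apart are comparable. Also, the mass of the shell $\{||x|-r|\le1\}$ is comparable to $b(r)$. We may therefore move $r$ and $r'$ by bounded amounts in the next step.

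\step2 We prove \eqref{eq:Harnack} with $a$ in place of $I$. Write $D=|r-R(t)|$ and $D'=|r'-R(t)|$, and assume $D\ge1$ and $\ell\ge2$. ``Beyond'' will mean farther from the sphere, on the same side.

Let $\zeta(|x|)$ vanish except beyond $r$, and equal $1$ at distance at least $1$ beyond $r$. Test the equation on $[t-1,t]$ against $\varphi=\zeta\Phi_{\gamma_0}$. By \eqref{eq:drift} and Lemma~\ref{lem:time},
$$
\iint f(t)\varphi\le e^{-c}\iint f(t-1)\varphi+Ce^{\gamma_0D}b(r)\le e^{\nu-c}\iint f(t)\varphi+Ce^{\gamma_0D}b(r).
$$
The integral is finite by \eqref{eq:Linfty} and can be absorbed. This gives $b(r')\le Ce^{-\gamma_0\ell}b(r)$.

For the opposite bound, pick $\lambda_2\in(\lambda,\lambda_1)$. Put $\Psi:=(\Phi_{\lambda_2}-C_1\Phi_{\gamma_0})_+$, with $C_1$ so large that $\Psi=0$ for $|z|\le2$. For some $C_2$, we have $\Psi\ge c\,e^{\lambda_2|z|}$ when $|z|\ge C_2$. By \eqref{eq:drift} and Kato's inequality, we also have $\LL^*\Psi\ge c\Psi$ when $|x|\ge C_2$. We may assume $D\ge C_2+1$ and $r'\ge C_2+1$. Let $\varphi$ equal $\Psi$ between the sphere and $r'$, be cut off within distance $1$ beyond $r'$, and vanish on the other side of the sphere. Then
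$$
\iint f(t)\varphi\ge e^{c-\nu}\iint f(t)\varphi-Ce^{\lambda_2D'}b(r'),
$$
so that $e^{\lambda_2D}b(r)\le Ce^{\lambda_2D'}b(r')$. Passing from $b$ to $a$ costs a factor at most $(1+\ell)^{d-1}$, which the margins in the exponents absorb.

\step3 Consider a run from $y=x-v\tau$ to $x$. Let $\mathfrak d\le\tau$ be the length of the part of the interval from $|y|$ to $|x|$ along which one moves away from $R(t)$. Step 2 gives $a(|y|)\le Ce^{\lambda_1\mathfrak d}a(|x|)$. The run has to cross that part, and it does so at speed at most $1$. It therefore spends a time at least $\mathfrak d-A\eps(1+\tau)$ at the rate $K_+$, so that
$$
\tau+\chi\Lambda\ge K_-\tau+2\chi\bigl(\mathfrak d-A\eps(1+\tau)\bigr).
$$
Recall that $\lambda_1<K_-+2\chi$. With $w:=I(t,\cdot)/a$, Lemma~\ref{lem:time} now gives
$$
e^{-\tau-\chi\Lambda}I(t-\tau,y)\le Ce^{-c\tau}w(y)\,a(|x|).
$$
Thus the time-independent function $w$ satisfies \eqref{eq:sub}. Its integrals over unit balls are bounded, so $w\le C$ by \eqref{eq:iter}. We conclude that $I(t,\cdot)\asymp a$, and both estimates follow. \qed

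\subsection{The sign of the gradient}

Near the origin the rate is $K=\kappa(-u)$. Let $\PP_0$ be the stationary version of \eqref{eq:run} for this rate on the whole of $\R^d$, and put $\TT_0g:=\langle\kappa(-u)\PP_0g\rangle$.

\begin{lem}\label{lem:valley}
Let $g>0$ be continuous and radial, with $g\le Ce^{\lambda_1r}$ and $\TT_0g=g$. Assume that $g(r+s)/g(r)\to e^{\lambda s}$ as $r\to\infty$, locally uniformly in $s$. Then $g$ and $\langle\PP_0g\rangle$ are nondecreasing in $r$.
\end{lem}

\pf{Lemma~\ref{lem:valley}}
\step1 We show that $\TT_0h$ and $\langle\PP_0h\rangle$ are nondecreasing whenever $h$ is radial, nondecreasing and $O(e^{\lambda_1r})$. Take a line at distance $p$ from the origin, travelled at speed $w$, and let $s$ be the coordinate on it, measured from the point closest to the origin. For $s>0$, let $a/K_+$ and $b/K_-$ be the values of $\PP_0h$ at $-s$ and at $s$. With $i(s):=h(\sqrt{p^2+s^2})$, we have
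$$
wa'=K_+(a-i),\qquad wb'=K_-(i-b),\qquad b(0)=\tfrac{K_-}{K_+}\,a(0).
$$
Since $a(s)$ is an average of $i$ over $(s,\infty)$, we have $a\ge i$. Then $w(a-b)'+K_-(a-b)=2(a-i)\ge0$, so $a\ge b$. It follows that
$$
w(a+b)'\ge K_-(a-b)\ge0,\qquad w(a/K_++b/K_-)'=a-b\ge0 .
$$
Both sums are also nondecreasing in $p$, because $i$ is. Now $\TT_0h(r)$ and $\langle\PP_0h\rangle(r)$ are fixed averages of these sums over $w$ and over the points $(p,s)=(r\sin\vartheta,r\cos\vartheta)$. This proves the claim.

\step2 The computation \eqref{eq:LPhi} shows that $\Phi:=e^{-\gamma_0r}\phi_{\gamma_0}(-u)$ satisfies $(K-v\cdot\nabla_x)\Phi\ge Ke^{-\gamma_0r}$. Testing against $\PP_0h$, for $h\ge0$, gives
$$
\int e^{-\gamma_0r}\,\TT_0h\,dx\le\theta(\gamma_0)\int e^{-\gamma_0r}h\,dx .
$$
Hence $\TT_0^n{\bf 1}_B\to0$ in $L^1_{loc}$ for every ball $B$.

Let $g_1(r):=\max_{[0,r]}g$. By assumption $g_1/g\to1$ at infinity. So for each $\delta>0$ we have $g\le g_1\le(1+\delta)g+C_\delta{\bf 1}_B$, for some ball $B$. Applying $\TT_0^n$ shows that $\TT_0^ng_1\to g$ in $L^1_{loc}$. Step 1 now gives both conclusions. \qed

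\begin{prop}\label{prop:shape}
Let $\mu\ge2$. There are $\ell_0,\delta_0,c_\mu\in(0,1)$ such that the following holds when $R_0$ is large. If $\tilde\varrho$ is radial and $|\tilde\varrho-\varrho(t)|\le\delta_0\varrho(t)$, then $\tilde S:=W_\mu*\tilde\varrho$ satisfies
\begin{align*}
\partial_r^2\tilde S&\le-c_\mu\,\varrho&&\text{a.e. on }\{|z|\le\ell_0\},\\
-\sign(z)\,\partial_r\tilde S&\ge c_\mu\min(1,r)\,\varrho&&\text{on }\{|z|\ge\ell_0\}.
\end{align*}
\end{prop}

\pf{Proposition~\ref{prop:shape}}
By \eqref{eq:Sbar} we can choose $\ell_0$ so that $\bar S''<0$ on $[-\ell_0,\ell_0]$. Suppose that the statement fails for $\delta_0=c_\mu=1/n$, for curves with $R_0\ge n$, at points $(t_n,r_n)$. After extraction, one of the following three cases occurs.

\smallskip\noindent{\sl Case 1: $z_n$ is bounded.} By \eqref{eq:Linfty} and \eqref{eq:n3}, $N\tilde\varrho$ is bounded and converges to $\bar\varrho$ locally uniformly in $z$. So $N\tilde S\to\bar S$ in $C^1_{loc}$. The second derivatives converge in $L^\infty_{loc}$, by the radial form of \eqref{eq:S}. This contradicts \eqref{eq:Sbar} and the choice of $\ell_0$.

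\smallskip
In the other two cases $|z_n|\to\infty$. Set $I_n:=I(t_n,\cdot)/I(t_n,r_n)$, and move the origin to $r_ne_1$ if $r_n\to\infty$. By \eqref{eq:Harnack}, $I_n\le Ce^{\lambda_1|x|}$, so a subsequence converges weakly-$*$ on compact sets to some $I_\infty$. Use \eqref{eq:run}, Lemma~\ref{lem:time} and the change of variable $y=x-v\tau$. Up to an error that vanishes locally uniformly, $I_n(x)$ is then the integral of $I_n(y)$ against a kernel bounded by $C\tau^{-d}{\bf 1}_{|x-y|<\tau}$. The same is true of the normalized density $\varrho_n$. These kernels converge for a.e.\ $(\tau,y)$ along any convergent sequence of points $x$, and \eqref{eq:dom} controls large $\tau$ uniformly.

It follows that $I_n$ and $\varrho_n$ converge locally uniformly, and that their limits solve the limiting stationary equation. Since $\mu\ge2>\lambda_1$, the normalized $\tilde S$ converges in $C^1_{loc}$ to $S_\infty:=W_\mu*\varrho_\infty$.

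\smallskip\noindent{\sl Case 2: $r_n\to\infty$.} The limit depends only on the normal coordinate $s$, which we orient away from the sphere. It solves $I_\infty=p*I_\infty$, where $p$ is the law of the normal displacement during one run with rate $\kappa(u)$. This law has a density, and $\int e^{\gamma s}p\,ds=\theta(\gamma)$. By Deny's theorem \cite{Deny}, every nonnegative solution of such a convolution equation is a mixture of the exponentials that solve it. Hence $I_\infty=\alpha_0+\alpha_1e^{-\lambda s}$. The upper bound in \eqref{eq:Harnack} forces $\alpha_0=0$. So $\varrho_\infty$ and $S_\infty$ are positive multiples of $e^{-\lambda s}$, which is a contradiction.

\smallskip\noindent{\sl Case 3: $r_n$ is bounded.} Now $I_\infty=\TT_0I_\infty$ and $\varrho_\infty=\langle\PP_0I_\infty\rangle$. By Case 2 and a diagonal argument, $I_\infty(r+s)/I_\infty(r)\to e^{\lambda s}$ as $r\to\infty$, locally uniformly in $s$. By Lemma~\ref{lem:valley}, $\varrho_\infty$ is nondecreasing. It is not constant, since $\varrho_\infty\asymp I_\infty$. As $W_\mu$ is strictly decreasing, we get $\partial_rS_\infty>0$ for $r>0$, and $S_\infty(0)>\varrho_\infty(0)$. The identity
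\begin{equation}\label{eq:Gauss}
r^{d-1}\partial_rS(r)=\mu^2\int_0^r(S-\varrho)\,s^{d-1}\,ds
\end{equation}
shows that the normalized $r^{-1}\partial_r\tilde S$ converges, uniformly on bounded sets, to a continuous positive function. This is again a contradiction. \qed

\section{The motion of the ring}\label{sec:motion}

\subsection{An equation for the radius}

Let $S=W_\mu*\varrho$. The curve is consistent at time $t$ when
$$
\Upsilon(t):=R(t)N(t)\,\partial_rS(t,R(t))
$$
vanishes. We define
\begin{gather*}
k(s):=\frac{\chi\mu^2}2\int_\VV G(0,u)\,e^{-(K_++\mu|u|)s}\,dv,\qquad
\KK(s):=\int_s^\infty k,\qquad\MM:=\int_0^\infty\KK,\\
H(t):=\int_0^\infty k(s)\bigl(R(t)^2-R(t-s)^2\bigr)\,ds,\qquad
\beta:=\frac{\chi\,\omega_0J(0)}{K_+K_-}.
\end{gather*}
After rescaling $u$ by $\mu$, dominated convergence gives, as $\mu\to\infty$,
\begin{equation}\label{eq:MK}
\MM\sim\beta\mu,\qquad
\frac{\KK(1)}\MM\to K_+\int_{K_+}^\infty\frac{e^{-s}}s\,ds\ge\frac{K_+e^{-K_+}}{K_++1}>\frac1{12}.
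\end{equation}

\begin{prop}\label{prop:force}
Let $\eta>0$. If $\mu$ is large enough, and then $R_0$ is large enough, every admissible curve satisfies
$$
|\Upsilon(t)+H(t)-\sigma\MM|\le\tfrac\eta2\,\MM\qquad\forall\,t\in\R .
$$
\end{prop}

\pf{Proposition~\ref{prop:force}}
We write $e(\mu)$ for quantities bounded by a function of $\mu$ alone which is negligible compared with $\mu$ as $\mu\to\infty$. The symbol $o(1)$ still refers to $R_0\to\infty$ with $\mu$ fixed. It is essential that the constants of Section~\ref{sec:lin} do not depend on $\mu$.

\step{1. Reduction} Put $\psi(z):=\frac{\mu^2}2\sign(z)e^{-\mu|z|}$. Multiply the radial form of \eqref{eq:S} by $\psi$ and integrate by parts over $|z|<R/2$. This gives
\begin{equation}\label{eq:Ups}
\Upsilon=R\int_{|z|<R/2}\psi\,N\varrho\,dz+\frac{d-1}{\mu^2}\int_{|z|<R/2}\psi\,\frac Rr\,N\partial_rS\,dz+o(1).
\end{equation}
Since $\|\psi\|_1=\mu$ and $N|\partial_rS|\le C\mu$, the second term is bounded independently of $\mu$.

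In the first term we subtract $\bar\varrho$, which is even, and we use \eqref{eq:G} and \eqref{eq:run}. Restricting to $|z|,\tau\le\sqrt R/2$ costs $o(1)$. We then split $N\varrho-\bar\varrho=D_0+D_1+D_2$, where
\begin{align*}
D_0&:=\iint e^{-\tau-\chi\Lambda}\bigl(N(t)I(t-\tau,x-v\tau)-J(z-u\tau)\bigr)\,d\tau dv,\\
D_1&:=\iint e^{-\tau}\bigl(e^{-\chi\Lambda_1}-e^{-\chi\Lambda_0}\bigr)J(z-u\tau)\,d\tau dv,\\
D_2&:=\iint e^{-\tau}\bigl(e^{-\chi\Lambda}-e^{-\chi\Lambda_1}\bigr)J(z-u\tau)\,d\tau dv .
\end{align*}

\step{2. The term $D_0$} With $y=z-u\tau$, the difference in $D_0$ equals
$$
h(\tau,y,v_\perp):=N(t)\,I\bigl(t-\tau,\sqrt{(R+y)^2+|v_\perp|^2\tau^2}\,\bigr)-J(y),
$$
which does not otherwise depend on $z$. We set $h=0$ unless $|y|\le\sqrt R$ and $\tau\le\sqrt R/2$. From \eqref{eq:n2} and $J\in H^1$, we get $\|h\|_{L^2(dy)}\le C\eps(1+\tau)^2$. Now
$$
D_0(z)=\iiint\Gamma_z\,h\,dy\,dv_\perp d\tau,\qquad
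\Gamma_z:=\frac{e^{-\tau-\chi\Lambda}}{|\VV|\,\tau}\,{\bf 1}_{v\in\VV},\qquad
v=\Bigl(\frac{z-y}\tau,v_\perp\Bigr).
$$
Let $\Gamma^0_z$ be the same kernel with $\Lambda_0=\tau(|z|-|y|)/|z-y|$ in place of $\Lambda$, and put
$$
\|\Gamma\|_*:=\iint(1+\tau)^2\|\Gamma\|_{L^2(dy)}\,dv_\perp d\tau .
$$
The $L^2(dy)$ norms of both kernels are at most $C\tau^{-1/2}e^{-K_-\tau}$. By dominated convergence, $\|\Gamma_z-\Gamma_z^0\|_*=o(1)$ for each $z$, and $\|\Gamma^0_z-\Gamma^0_0\|_*\to0$ as $z\to0$. Since $\psi$ is odd, the kernel $\Gamma^0_0$ contributes nothing. Hence
$$
R\Bigl|\int\psi D_0\Bigr|\le C\int|\psi|\,\|\Gamma^0_z-\Gamma^0_0\|_*\,dz+o(1)=e(\mu)+o(1).
$$

\step{3. The term $D_1$} We integrate first in $z$. By the $L^1$ bound in \eqref{eq:L10}, the result is at most $C\mu^2\eps(1+\tau)^3e^{-K_-\tau}$. So it suffices to expand it for fixed $\tau$ and $v$, with $u\ne0$.

In that case $\int|\Lambda_1-\Lambda_0|^2dz=O(\eps^2)$, and the exponential may be linearized. By \eqref{eq:Delta}, every bounded function $\varphi$ which is continuous at $us$ satisfies
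$$
R\int\varphi(z)\bigl[\sign(z-us+\Delta(s))-\sign(z-us)\bigr]dz=2R\Delta_0(s)\,\varphi(us)+o(1).
$$
At $z=us$ we have $\tau+\chi\Lambda_0=K_+s+K_-(\tau-s)$ and $\sign(u)\psi(us)=\frac{\mu^2}2e^{-\mu|u|s}$. Moreover $\int_s^\infty e^{-K_-(\tau-s)}J(u(s-\tau))\,d\tau=G(0,u)$. Therefore
\begin{align*}
R\int\psi D_1&=-\chi\mu^2\int_\VV G(0,u)\int_0^\infty e^{-(K_++\mu|u|)s}R\Delta_0(s)\,ds\,dv+o(1)\\
&=-H-\chi\mu^2\int_\VV\frac{|v_\perp|^2G(0,u)}{(K_++\mu|u|)^3}\,dv+o(1).
\end{align*}
The mean of $|v_\perp|^2$ on the section $u=0$ of $\VV$ is $q:=(d-1)/(d+1)$. It follows that
$$
R\int\psi D_1=-H-\frac{\beta\mu q}{K_+}+e(\mu)+o(1).
$$

\step{4. The term $D_2$} Only the velocities with $0\le u\le2\eps\tau$ contribute, so $|D_2|\le C\eps$. Fix $z\ne0$, write $\pm=\sign z$, and substitute $u=\eps|v_\perp|^2s$. The sign of $(x-vs')\cdot v$ changes at the time $s'=s+o(1)$. Thus $\tau+\chi\Lambda_1\to K_\pm\tau$, while for $s<\tau$ we have $\tau+\chi\Lambda\to K_\pm s+K_\mp(\tau-s)$. By dominated convergence,
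\begin{align*}
RD_2(z)&=\omega_0q\,J(z)\int_0^\infty\!\!\int_s^\infty\bigl(e^{-K_\pm s-K_\mp(\tau-s)}-e^{-K_\pm\tau}\bigr)\,d\tau ds+o(1)\\
&=\pm\frac{2\chi\,\omega_0q\,J(z)}{K_+K_-K_\pm}+o(1).
\end{align*}
Consequently
$$
R\int\psi D_2=\beta\mu q\Bigl(\frac1{K_+}+\frac1{K_-}\Bigr)+e(\mu)+o(1).
$$
Adding the three terms, we find $\Upsilon+H=\beta\mu q/K_-+e(\mu)+o(1)$. Since $q/K_-=\sigma$ and $\MM\sim\beta\mu$, the proposition is proved. \qed

\subsection{Expanding rings}

\pf{Theorem~\ref{th:main}}
Choose $\mu\ge2$ so large that Proposition~\ref{prop:force} applies and $\KK(1)\ge\MM/12$. Then choose $R_0$ large.

\step{1. The perturbed datum} Given an admissible curve, let $f[R]$ be the solution of the linear equation for $t\ge0$ with datum $f_0$. By positivity, $|f[R]-f|\le\delta f$. By \eqref{eq:gap}, $\|f[R]-f\|_{L^1(m_t)}\le C\delta e^{-ct}$. For any radial source, \eqref{eq:Gauss} gives
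\begin{equation}\label{eq:S1}
|\partial_rS(r)|\le C\mu^2r^{1-d}\|\varrho\|_{L^1}.
\end{equation}
So replacing $f$ by $f[R]$ changes $\Upsilon$ by at most $C\mu^2\delta R_0$. From now on $S$, $\varrho$ and $\Upsilon$ refer to $f[R]$. We fix $\delta\le\min(\delta_0,1/R_0)$ so small that
\begin{equation}\label{eq:force}
|\Upsilon+H-\sigma\MM|\le\eta\MM .
\end{equation}

By Proposition~\ref{prop:shape}, $\partial_rS(t,\cdot)$ has exactly one positive zero $\hat R(t)$. It is positive before this zero and negative after it. By \eqref{eq:force} and the bound on $\partial_r^2S$, we have $\hat R-R=o(1)$. If $\hat R=R$ on $[0,T]$, then $f[R]$ solves the nonlinear system on that interval. In this case we call the curve \emph{consistent} on $[0,T]$.

\step{2. A priori estimate} Let $R$ be admissible, and continuous and consistent on $[0,T]$. Put $P:=R^2-R_0^2$, which vanishes for $t<0$. On $[0,T]$ we have
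$$
\frac d{dt}(\KK*P)=H,\qquad(\sigma-\eta)\MM\le H\le(\sigma+\eta)\MM .
$$
The kernel $\KK$ is a mixture of decaying exponentials, hence completely monotone. By \cite[Chapter 5, Theorem 5.4]{GLS}, there is a nonnegative measure $V$ on $[0,\infty)$ with $\KK*V=1$, which is the sum of a point mass at $0$ and a completely monotone density. Thus
$$
P=V*H .
$$
The identity $\KK*V=1$ implies that $V([0,1])\le1/\KK(1)$, and that the density of $V$ decreases to $1/\MM$. Hence $V([0,t])\ge t/\MM$ and $V([0,t])\sim t/\MM$, and we have
\begin{equation}\label{eq:P}
(\sigma-\eta)\,t\le P(t)\le(\sigma+\eta)\MM\,V([0,t]).
\end{equation}
Because its density is nonincreasing, $V$ differs from its translate by $h\le1$ by at most $2V([0,1])$ in total variation. So $|P(t)-P(t-h)|\le4\sigma\MM/\KK(1)\le48\sigma$. This improves \eqref{eq:adm} to
\begin{equation}\label{eq:better}
|P(t)-P(s)|\le\tfrac A2(1+|t-s|),\qquad s,t\le T .
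\end{equation}

\step{3. Existence} To start, consider the curves equal to $(R_0^2+p)^{1/2}$ for $t\ge0$. By \eqref{eq:force}, $\Upsilon(0)>0$ when $p=0$. When $p=A/2$ we have $H(0)\ge50\sigma\MM/12>2\sigma\MM$, so $\Upsilon(0)<0$. Since $S(0,\cdot)$ does not depend on the curve, some $p\in(0,A/2)$ gives a curve which is consistent at time $0$.

Suppose that a consistent curve has been constructed on $[0,T]$. Extend it to $[T,T+h]$ by any continuous function with $|R(t)^2-R(T)^2|\le A/2$, and by a constant afterwards. These extensions form a closed convex set, and they are admissible by \eqref{eq:better}.

The flux $j:=\langle vf[R]\rangle$ is a radial field, hence a gradient, so $\partial_t\nabla S=\mu^2(j-W_\mu*j)$. This is bounded by $C\mu^2/N$. By Proposition~\ref{prop:shape}, $\hat R$ is therefore Lipschitz, with a constant that does not depend on the extension. Moreover $\hat R(T)=R(T)$. The map $R\mapsto\hat R$ is continuous for the uniform norm, by \eqref{eq:S1} and the estimate
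$$
\|f[R](t)-f[R'](t)\|_{L^1}\le C\int_0^t|R-R'|\,ds,
$$
which follows from \eqref{eq:Linfty}. If $h$ is small, depending only on $\mu$ and on an upper bound for $R(T)$, this map sends the set of extensions into a compact subset of itself. Schauder's theorem gives a curve which is consistent on $[0,T+h]$.

By \eqref{eq:better}, $R$ stays bounded on bounded intervals, so the construction reaches every time. Then \eqref{eq:radius} follows from \eqref{eq:P}. The estimates \eqref{eq:profile} follow from \eqref{eq:Linfty}, \eqref{eq:n1} and Step 1.

\step{4. Uniqueness} Let $\tilde f$ be another radial solution with the same datum. Put $Y:=\|f[R]-\tilde f\|_{L^1}$ and $g:=\partial_r(S-\tilde S)$. The two rates agree for a.e.\ $v$ outside the set $E:=\{|\partial_rS|\le|g|\}$, so $Y'\le4\chi\int_E\varrho\,dx$. In this step constants may depend on $\mu$. Proposition~\ref{prop:shape} and \eqref{eq:S1} give, on $E$,
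$$
c\min(1,r,|z|)\,\varrho\le|g|\le Cr^{1-d}Y .
$$
The part of $E$ where $r\ge1$ and $|z|\ge1$ has mass at most $C\|g\|_{L^1}\le CY$. Where $|z|\le1$, we have $\varrho\asymp1/N$, so $E$ is contained in $\{|z|\le CY\}$. Where $r\le1$, the density is comparable to a constant $\varrho_0(t)$ by \eqref{eq:Harnack}, so $E$ is contained in $\{\varrho_0r^d\le CY\}$. These two parts also have mass at most $CY$. Thus $Y'\le CY$, and $Y=0$. \qed

\subsection{Stationary rings}

\pf{Theorem~\ref{th:stat}}
We take the constant curve $R=R_0$, so that $f=F_R$ and $H=0$. We write $S_\mu$, $\bar S_\mu$ and $\Upsilon_\mu$ to show the dependence on $\mu$.

\step1 By Proposition~\ref{prop:force}, there is $\mu_2\ge2$ such that $\Upsilon_{\mu_2}>0$ for all large $R$. For small $\mu$ we return to \eqref{eq:Ups}, which holds for every $\mu>0$. By \eqref{eq:n1} and the evenness of $\bar\varrho$, its first term is at most $C\mu^2$. As $R\to\infty$, its second term tends to
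$$
\frac{d-1}{\mu^2}\int\psi\,\bar S_\mu'\,dz=\frac{d-1}{\mu^2}\int(\psi*\psi)\,\bar\varrho\,dz
=-\frac{(d-1)\mu}4\int(1-\mu|z|)e^{-\mu|z|}\bar\varrho\,dz .
$$
This equals $-(d-1)\mu/4+O(\mu^2)$. So there is a small $\mu_1$ such that $\Upsilon_{\mu_1}<0$ for all large $R$. By continuity, $\Upsilon_\mu=0$ for some $\mu\in(\mu_1,\mu_2)$ depending on $R$.

\step2 It remains to check that $\partial_rS_\mu$ has the sign of $R-r$. As in Case 1 of the proof of Proposition~\ref{prop:shape}, $NS_\mu-\bar S_\mu\to0$ in $C^2([-1,1])$, uniformly for $\mu\in[\mu_1,\mu_2]$. Since $\partial_rS_\mu(R)=0$, \eqref{eq:Sbar} gives the required sign for $|z|\le1$.

For $|z|\ge1$ we use the resolvent identity
$$
S_\mu=\frac{\mu^2}{\mu_2^2}\,S_{\mu_2}+\Bigl(1-\frac{\mu^2}{\mu_2^2}\Bigr)U,\qquad U:=W_\mu*S_{\mu_2}.
$$
By Proposition~\ref{prop:shape}, $\partial_rS_{\mu_2}$ has the required strict sign in this region. The function $w:=\partial_rU$ vanishes at $0$ and at infinity, and solves
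$$
-w''-\frac{d-1}r\,w'+\Bigl(\frac{d-1}{r^2}+\mu^2\Bigr)w=\mu^2\partial_rS_{\mu_2}.
$$
It has the required sign at $z=\pm1$, because $NU-\bar W_\mu*\bar S_{\mu_2}\to0$ in $C^1([-1,1])$, uniformly in $\mu$. The maximum principle gives $w\ge0$ on $(0,R-1)$ and $w\le0$ on $(R+1,\infty)$. Hence $\partial_rS_\mu$ has the sign of $R-r$ for all $r>0$, and both rates \eqref{eq:K} and \eqref{eq:Kt} reduce to \eqref{eq:KR}. \qed

\end{document}
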